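\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Failure of the Dynamic Pull-In Threshold for a MEMS Model with a Clamped Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{MEMS, pull-in voltage, touchdown, free boundary problem, bilaplacian operator}
\subjclass{35R35, 35K35, 35B44, 35Q74}

\begin{abstract}
The elastic plate of an electrostatic MEMS device, released from rest, has been conjectured to touch down on the ground plate when the voltage is above a threshold and to stay clear of it when the voltage is below. This conjecture is shown to be false for clamped plates of general shape. For any positive bending and stretching coefficients, a smooth and simply connected plate is constructed for which finite time touchdown and global existence alternate any prescribed number of times as the voltage increases. The result holds for the three-dimensional free boundary model with small aspect ratio and for its vanishing aspect ratio limit, with or without a thin dielectric coating of the ground plate.
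\end{abstract}

\maketitle

\section{Introduction}

In an electrostatically actuated microelectromechanical system (MEMS), a voltage draws an elastic plate towards a rigid ground plate. The two plates may collide, and much of the mathematical literature on these devices aims at deciding for which voltages they do \cite{EGG10,LW17,PB03}. The question persists when the ground plate is coated. Lauren\c{c}ot, Nik, and Walker \cite{LNW} construct energy minimizers for a model in which a thin dielectric layer is represented by a Robin condition, and they leave open whether the plates are in contact.

The expected answer is that a single number, the \emph{pull-in voltage}, separates the two behaviors. A precise conjecture is formulated in the survey \cite[Section~1.3]{LW17}, in terms of a parameter $\lambda$ proportional to the square of the voltage. There should be a value $\lambda^{dyn}$ such that a plate initially at rest touches down in finite time for $\lambda>\lambda^{dyn}$ and never does for $\lambda<\lambda^{dyn}$. When inertia is neglected, $\lambda^{dyn}$ should moreover coincide with the value $\lambda^{stat}$ at which stationary solutions cease to exist.

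Both statements are true, on every smooth domain, for a membrane in the vanishing aspect ratio limit, where a comparison principle is available \cite{GG07,GG08}. For the free boundary model they are supported by the one-dimensional computations of \cite{FS}. For clamped plates with vanishing aspect ratio, the inequality $\lambda^{dyn}\le\lambda^{stat}$ is known in symmetric geometries \cite{LL12,LW14}. For the three-dimensional free boundary model with a clamped plate on a convex domain, solutions are global for small $\lambda$ \cite{LW16}, and touchdown is the only possible finite time singularity \cite{LW20}. The purpose of this paper is to disprove the conjecture for plates of general shape: raising the voltage can prevent touchdown.

Let us describe the model. The plates have the shape of a smooth bounded domain $D\subset\R^2$, and the ground plate lies at $z=-1$. The deflection $u=u(t,x)>-1$ of the elastic plate solves
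\begin{subequations}\label{P}
\begin{align}
\partial_tu+\beta\Delta^2u-\tau\Delta u&=-\lambda g(u)\quad\text{in }(0,\infty)\times D,\label{P1}\\
u=\partial_\nu u&=0\quad\text{on }(0,\infty)\times\partial D,\qquad u(0)=0,
\end{align}
\end{subequations}
where $\beta>0$ accounts for bending and $\tau>0$ for stretching. The operators $\nabla$ and $\Delta$ act on $x$ only. The electrostatic force is
\[
g(u)(x):=\big(\ve^2|\nabla\psi_u|^2+|\partial_z\psi_u|^2\big)(x,u(x)),
\]
where $\ve$ is the aspect ratio and $\psi_u$ is the potential in $\Omega(u):=\{(x,z):x\in D,\ -1<z<u(x)\}$. It satisfies
\begin{subequations}\label{E}
\begin{align}
\ve^2\Delta\psi_u+\partial_z^2\psi_u&=0&&\text{in }\Omega(u),\\
\psi_u&=h_u:=\frac{1+\sigma^{-1}+z}{1+\sigma^{-1}+u}&&\text{on }\partial\Omega(u)\cap\{z>-1\},\\
-\sigma^{-1}\partial_z\psi_u+\psi_u&=0&&\text{on }D\times\{-1\}.
\end{align}
\end{subequations}
For $\sigma=\infty$ this is the model of \cite{LW17,LW16,PB03}. For $\sigma\in(0,\infty)$ it is the three-dimensional version of the coated device of \cite[Example~2.1]{LNW}, with constant $\sigma$. For $\ve=0$ we set $\psi_u:=h_u$, so that $g(u)=(1+\sigma^{-1}+u)^{-2}$.

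The mechanism behind our example is the following. Let two clamped plates share a straight edge, and release the clamping on a short segment of it. This segment acts as a hinge, so that lowering one plate lifts the other. If two such plates are identical and close to pull-in, they form a sensitive balance. A third plate, weakly hinged to one of them, tilts the balance by an amount which depends on the voltage. We arrange that the balance tips over at one voltage and is level at a higher one.

It is classical that clamped plates need not preserve positivity \cite{GGS}, and that second-order equations on dumbbell domains reduce to ordinary differential equations \cite{HV84,Mo90}. Three further difficulties arise here. The reduction has to follow one particular trajectory, which enters the slow regime from infinity. The geometry has to be tuned more finely than any expansion we compute. Finally, leaving the slow regime has to be turned into an actual touchdown, without a comparison principle and in the presence of the free boundary.

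\section{Main Results}

Problem \eqref{P} has a unique maximal solution $u$, defined on an interval $[0,T_m)$, see Lemma~\ref{wp}. We say that it \emph{touches down in finite time} if $T_m<\infty$ and $\inf_{[0,T_m)\times D}u=-1$. For intervals, $I<J$ means that $\sup I<\inf J$.

\begin{theorem}\label{main}
Let $\beta>0$, $\tau>0$, and $N\ge1$. There are a bounded, simply connected domain $D\subset\R^2$ with $C^\infty$-boundary, compact intervals of positive length
\[
I_1<J_1<I_2<J_2<\dots<I_N<J_N\quad\text{in }(0,\infty),
\]
and numbers $\rho_0,\sigma_0>0$ with the following property. For each $\sigma\in[\sigma_0,\infty]$ there is $\ve_0>0$ such that, for all $\ve\in[0,\ve_0]$:
\begin{itemize}
\item[\textbf{(a)}] if $\lambda\in I_1\cup\dots\cup I_N$, then the solution to \eqref{P} touches down in finite time;
\item[\textbf{(b)}] if $\lambda\in J_1\cup\dots\cup J_N$, then $T_m=\infty$ and $u\ge-1+\rho_0$ in $[0,\infty)\times D$.
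\end{itemize}
If $\sigma=\infty$, there is a stationary solution in case \textbf{(b)}. If in addition $\ve=0$, then $u(t)$ converges to a linearly stable stationary solution as $t\to\infty$.
\end{theorem}

\begin{corollary}
For this domain, $\sigma=\infty$, and $\ve\in[0,\ve_0]$, there is no dynamic pull-in threshold $\lambda^{dyn}$. Moreover, the plate touches down from rest at voltages strictly below one for which a stationary solution exists.
\end{corollary}

\begin{remark}
In the construction, $\beta/\tau$ is small compared to the square of the size of the plate. Thus an arbitrarily small amount of bending can destroy, on a suitable domain, the threshold known for $\beta=\ve=0$. The domain is not convex. Theorem~\ref{main} does not decide the conjecture for convex or one-dimensional plates, for $\tau=0$, or with inertia. Nor does it decide whether the voltages admitting a possibly unstable stationary solution form an interval.
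\end{remark}

Section~\ref{S3} collects estimates on the force. Section~\ref{S4} proves the alternation for a system of ordinary differential equations. In Section~\ref{S5} we build plates which realize this system, and the proof is completed in Section~\ref{S6}.

A dilation of $D$ by a factor $R$, together with a change of time scale, turns $(\beta,\tau,\lambda,\ve)$ into $(\beta/(\tau R^2),1,\lambda R^2/\tau,\ve/R)$. It therefore suffices to prove Theorem~\ref{main} for $\tau=1$ and for \emph{one} value of $\beta>0$, which may depend on $N$. From now on $\tau=1$, and we put
\[
v:=-u,\qquad f(v):=(1-v)^{-2}.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L_2$. The self-adjoint operator $A=\beta\Delta^2-\Delta$ in $L_2(D)$ is defined by the form
\[
\langle w,w'\rangle_A:=\beta\langle\Delta w,\Delta w'\rangle+\langle\nabla w,\nabla w'\rangle
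\]
on $H_0^2(D)$, or on $H_0^1(D)$ if $\beta=0$. The associated norm is $\|\cdot\|_A$.

\section{The Electrostatic Force}\label{S3}

In this section $D$ is smooth and $\beta>0$. We set
\[
S:=\{u\in W_4^2(D):u=\partial_\nu u=0\text{ on }\partial D,\ u>-1\text{ in }\bar D\}.
\]
The first lemma adapts results of \cite{LW16,LW20} to non-convex domains and to the Robin condition.

\begin{lemma}\label{wp}
For $u\in S$ we have $\psi_u\in W_4^2(\Omega(u))\subset C^1(\overline{\Omega(u)})$, and $g:S\to C(\bar D)$ is analytic. Problem \eqref{P} has a unique maximal solution in $C([0,T_m);D(A^{7/8}))\cap C^1((0,T_m);D(A^{7/8}))$. If $T_m<\infty$, then $\inf u=-1$ or $\sup_{t<T_m}\|g(u(t))\|_{L_1}=\infty$.
\end{lemma}

\begin{proof}
The first assertion is clear for $\ve=0$, so let $\ve>0$. The substitution $z=-1+y(1+u(x))$ maps $\Omega(u)$ onto $Q:=D\times(0,1)$ and turns $\ve^2\Delta+\partial_z^2$ into
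\[
\ve^2\Delta-\frac{2\ve^2y}{1+u}\nabla u\cdot\nabla\partial_y+\frac{1+\ve^2y^2|\nabla u|^2}{(1+u)^2}\partial_y^2+\ve^2y\Big(\frac{2|\nabla u|^2}{(1+u)^2}-\frac{\Delta u}{1+u}\Big)\partial_y.
\]
The function $\psi_u-h_u$ satisfies homogeneous boundary conditions and has a source in $L_4$. If $\sigma<\infty$, we multiply it by $e^{-\sigma y(1+u)}$. This replaces the Robin condition by a Neumann condition and only changes lower order coefficients, which remain in $L_4$. We obtain an operator $\mathcal D_u$ from a fixed closed subspace of $W_4^2(Q)\subset C^{1,1/4}(\bar Q)$ to $L_4(Q)$, depending analytically on $u$.

Its principal coefficients are continuous. Since $u$ is clamped, its principal part on $\partial D\times[0,1]$ is $\ve^2\Delta+\partial_y^2$. The latter operator is an isomorphism, as odd or even reflections in $y$ remove the edges of $Q$. Freezing coefficients gives
\[
\|\phi\|_{W_4^2}\le c\big(\|\mathcal D_u\phi\|_{L_4}+\|\phi\|_{C^1}\big).
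\]
Hence $\mathcal D_u$ is semi-Fredholm. Its index is constant on the convex set $S$ and vanishes at $u=0$. It is injective by uniqueness of weak solutions to \eqref{E}. So it is an isomorphism, and the first assertion follows.

Since $D(A^{0.65})\subset H^{2.6}(D)$ embeds compactly in $W_4^2(D)$, local well-posedness follows from \cite[Chapter~3]{He81}. Suppose that $T_m<\infty$, $\inf u>-1$, and $g(u)$ is bounded in $L_1$. The embedding $D(A^{0.3})\subset L_\infty$ and duality give $\|A^{0.65}e^{-tA}\|_{L_1\to L_2}\le ct^{-0.95}$. By Duhamel's formula, $u(t)$ stays in a compact subset of $S$. Then $g(u)$ is bounded and the solution extends beyond $T_m$, a contradiction.
\end{proof}

\begin{lemma}\label{close}
Let $\rho,\lambda_1>0$. There are $C,\ve_1>0$, depending on $D$, $\beta$, $\rho$, and $\lambda_1$, such that the following holds for $\ve\le\ve_1$, $\sigma\in[1,\infty]$, $\lambda\le\lambda_1$, and $t<T_m$. If $1+\sigma^{-1}+u\ge\rho$ on $[0,t]\times D$, then
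\[
\big\|g(u(t))-(1+\sigma^{-1}+u(t))^{-2}\big\|_{L_\infty}\le C\ve^2.
\]
\end{lemma}

\begin{proof}
The left-hand side is continuous and vanishes at $t=0$. As long as it does not exceed one, Duhamel's formula bounds $u$ in $D(A^{7/8})\subset C^2(\bar D)$, uniformly in time. Put $\mathcal D:=\ve^2\Delta+\partial_z^2$ and $B:=h_u(1-h_u)\ge0$. Then $|\mathcal Dh_u|\le C\ve^2$ and, for small $\ve$,
\[
\mathcal DB\le C\ve^2-2(\partial_zh_u)^2\le-c<0.
\]
On the ground plate, $-\sigma^{-1}\partial_zB+B=h_u^2\ge0$. The maximum principle yields $|\psi_u-h_u|\le C\ve^2B$. Since $B$ vanishes on the graph of $u$, we have $|\partial_z\psi_u-\partial_zh_u|\le C\ve^2$ there. Now $g(u)=(1+\ve^2|\nabla u|^2)|\partial_z\psi_u(\cdot,u)|^2$, and a continuity argument completes the proof.
\end{proof}

For the rest of this section $\sigma=\infty$. We set
\[
\mathcal E(u):=\int_{\Omega(u)}\big(\ve^2|\nabla\psi_u|^2+|\partial_z\psi_u|^2\big)\,\rd(x,z).
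\]
The next estimates remain useful arbitrarily close to touchdown. The last one is taken from \cite{LW20}.

\begin{lemma}\label{rellich}
Let $u\in S$ and let $\chi$ be Lipschitz continuous with $\chi=0$ on $\partial D$. Then, with $c$ depending only on an upper bound for $|D|$,
\begin{align}
\int_D\chi^2g(u)\,\rd x&\ge\int_D\frac{\chi^2}{(1+u)^2}\,\rd x-\frac43\ve^2\|\nabla\chi\|^2,\label{r1}\\
\int_Du_+\,g(u)\,\rd x&\le\mathcal E(u)\le\int_D\frac{\rd x}{1+u}+c\ve^2\|\Delta u\|,\label{r2}\\
\int_Dg(u)\,\rd x&\le\frac{2|D|}{\min(1+u)^2}+4\int_D(1+\ve^2|\nabla u|^2)\,\rd x.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Only $\ve>0$ needs a proof. Write $\psi=\psi_u$. As $0\le\psi\le1$, we have $\partial_z\psi\ge0$ on both plates, while $\partial_z\psi=1$ on the lateral boundary. Hence $\partial_z\psi\ge0$ in $\Omega(u)$. The field
\[
\mathbf T:=\big(2\ve^2\partial_z\psi\nabla\psi,\ |\partial_z\psi|^2-\ve^2|\nabla\psi|^2\big)
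\]
is divergence free, and its flux through the graph of $u$ is $g(u)\,\rd x$. Gau\ss' Theorem for $\chi^2\psi\mathbf T$ gives
\begin{align*}
\int_D\chi^2g(u)&=\int_{\Omega(u)}\partial_z\psi\,\big(\chi^2|\partial_z\psi|^2+\ve^2\chi^2|\nabla\psi|^2+4\ve^2\chi\psi\nabla\chi\cdot\nabla\psi\big)\\
&\ge\int_{\Omega(u)}\big(\chi^2(\partial_z\psi)^3-4\ve^2|\nabla\chi|^2\psi^2\partial_z\psi\big).
\end{align*}
Integrating in $z$ and using Jensen's inequality, we obtain \eqref{r1}.

Gau\ss' Theorem for $z_+\mathbf T$ gives the first inequality in \eqref{r2}. By Dirichlet's principle with the competitor $h_u$,
\[
\mathcal E(u)\le\int_D\frac{1+\ve^2|\nabla u|^2}{1+u}.
\]
An integration by parts shows that
\[
Y:=\int_D\frac{|\nabla u|^4}{(1+u)^2}=\int_D\frac{\operatorname{div}(|\nabla u|^2\nabla u)}{1+u}\le cY^{1/2}\|\Delta u\|.
\]
The second inequality in \eqref{r2} now follows from the Cauchy--Schwarz inequality.

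Finally, $\mathbf T-2(\ve^2\nabla\psi,\partial_z\psi)$ is divergence free and has no lateral flux. Hence
\[
\int_D\big(g(u)-2(1+\ve^2|\nabla u|^2)\partial_z\psi(\cdot,u)\big)=\int_D\big(|\partial_z\psi|^2-2\partial_z\psi\big)(\cdot,-1).
\]
Comparison with $(1+z)/\min(1+u)$ gives $0\le\partial_z\psi(\cdot,-1)\le1/\min(1+u)$, and Young's inequality yields \eqref{r3}.
\end{proof}

The usual shape derivative formula $\mathcal E'(u)=-g(u)$, see \cite[Section~2.1]{LW17}, is justified by Lemma~\ref{wp}. Consequently,
\begin{equation}\label{energy}
\frac{\rd}{\rd t}\Big(\frac12\|u\|_A^2-\lambda\mathcal E(u)\Big)=-\|\partial_tu\|^2,\qquad\text{and so}\qquad\|u\|_A^2\le2\lambda\mathcal E(u).
\end{equation}

\begin{lemma}\label{global}
Let $\sigma=\infty$. If $T_m<\infty$, then $u$ touches down. If $T_m=\infty$, $D$ lies in a ball $\mathcal B$, $0<\lambda_0\le\lambda\le\lambda_1$, and $\ve^2\le\min\{1,\sqrt\beta\}$, then
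\[
\|u(t)\|+\int_t^{t+1}\|u(s)\|_A\,\rd s\le c(\mathcal B,\lambda_0,\lambda_1),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
If $\inf u>-1$, then \eqref{r2} and \eqref{energy} bound $\|u\|_A$, and \eqref{r3} bounds $\|g(u)\|_{L_1}$. Thus $T_m=\infty$ by Lemma~\ref{wp}.

For the second claim we argue in the spirit of the concavity method \cite{Le73}. Put $\Phi:=\int_Df(v)$. By \eqref{r2} and \eqref{energy},
\[
\|v\|_A^2+\mathcal E(u)\le c(1+\Phi^{1/2}).
\]
Since $v_+\ge v_+^2$, the estimates \eqref{r1} with $\chi=v_+$ and \eqref{r2} give
\[
\int_Dv\,g(u)\ge\frac\Phi4-|D|-\frac43\|v\|_A^2-\mathcal E(u).
\]
Therefore
\[
\frac12\frac{\rd}{\rd t}\|v\|^2=\lambda\int_Dv\,g(u)-\|v\|_A^2\ge\frac{\lambda_0}8\Phi-c\ge c^{-1}\|v\|_A^4-c.
\]
By Poincar\'e's inequality, $\|v\|$ would blow up in finite time if it ever exceeded a fixed constant. So it stays bounded, and an integration over $(t,t+1)$ completes the proof.
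\end{proof}

\section{A System of Coupled Folds}\label{S4}

Let $\mu\in\R^n$, $\Lambda\in\R$, and let $K$ be a symmetric $n\times n$ matrix. We consider the gradient system
\begin{equation}\label{ode}
a_i'=F_i(a):=a_i^2+\Lambda-\mu_i-(Ka)_i,\qquad1\le i\le n,
\end{equation}
with time variable $s$, and we write $|a|:=\max_i|a_i|$.

\subsection{The Entrance Solution}

In the variables $y_i:=-1/a_i$, the system reads
\begin{equation}\label{y}
y_i'=1+(\Lambda-\mu_i)y_i^2+\sum_lK_{il}\frac{y_i^2}{y_l}.
\end{equation}
Near the vertex of the convex cone $\Gamma:=\{0<\max y_i\le2\min y_i\}$, the right-hand side is Lipschitz continuous and equals $1+O(|y|)$. Hence there is a unique solution in $\Gamma$ with $y(0+)=0$, and it satisfies $y_i=s+O(s^2)$. Its derivatives with respect to $(K,\mu,\Lambda)$ are $O(s^2)$ by Gronwall's lemma.

We call the corresponding maximal solution $a$ to \eqref{ode} on $(0,s_*)$ the \emph{entrance solution}. It depends differentiably on the parameters, with derivatives bounded near $s=0$. We distinguish two behaviors:
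\begin{itemize}
\item[(S)] $s_*=\infty$, and $a$ converges to an equilibrium $a^\infty$ for which $K-2\operatorname{diag}(a^\infty)$ is positive definite;
\item[(U)] $a(s)$ is unbounded as $s\to s_*$.
\end{itemize}
An \emph{$\eta$-solution} is a function $\tilde a$ satisfying $|\tilde a'-F(\tilde a)|\le\eta(1+|\tilde a|^2)$.

\begin{lemma}\label{robust}
Properties {\rm(S)} and {\rm(U)} are open with respect to $(K,\mu,\Lambda)$. Let $a^j$ be $\eta$-solutions starting at times $s_j\to0$, with $a_i^j(s_j)\to-\infty$ and $a_i^j(s_j)/a_l^j(s_j)\to1$ for all $i,l$. If $\eta$ is small and $j$ is large, then the following holds as long as $a^j$ is defined.
\begin{itemize}
\item[\textbf{(a)}] Under {\rm(S)}, $|a^j(s)|<|a^j(s_j)|$ for $s>s_j$, and $|a^j(s)-a^\infty|\le C\eta$ for large $s$.
\item[\textbf{(b)}] Under {\rm(U)}, there is $s_1$ such that $|a^j(s)|<|a^j(s_j)|$ for $s\in(s_j,s_1]$. For $s\ge s_1$ we have $|a^j|=\max_ia_i^j\ge1$ and $|a^j|'\ge|a^j|^2/2$ a.e.
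\end{itemize}
\end{lemma}

\begin{proof}
In $\Gamma$ and near its vertex, $y^j$ satisfies \eqref{y} up to an error $O(\eta)$. So $|(y_i^j)'-1|\le1/4$ on $[s_j,s_0]$ for some fixed $s_0>0$. There $y^j$ stays in $\Gamma$ and $|a^j|$ decreases. Gronwall's lemma, first for \eqref{y} and then for \eqref{ode}, gives $|a^j-a|\le C\eta+o(1)$ on any fixed interval $[s_0,s_1]$ with $s_1<s_*$. Under (S), the distance to $a^\infty$ is a strict Lyapunov function near $a^\infty$, and \textbf{(a)} follows.

Choose $R\ge1$ such that, for $\eta\le1/4$, each $\eta$-solution satisfies $\tilde a_i'\ge\tilde a_i^2/2$ whenever $|\tilde a_i|=|\tilde a|\ge R$. Then the set $\mathcal U:=\{\max a_i\ge\max\{R,-\min a_i\}\}$ is forward invariant, and $|\tilde a|'\ge|\tilde a|^2/2$ in it. Outside $\mathcal U$, the norm cannot increase above $R$. Hence (U) holds if and only if the entrance solution enters the interior of $\mathcal U$. This gives \textbf{(b)}. Openness of (S) and (U) follows from continuous dependence and the persistence of hyperbolic sinks.
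\end{proof}

\subsection{Alternation}

We call $K$ a \emph{chain matrix} if $K_{il}>0$ for $|i-l|=1$ and $K_{il}=0$ otherwise.

\begin{lemma}\label{three}
For $n=3$ there are a chain matrix $K$, $\mu\in\R^3$, and $\Lambda_1<\Lambda_2$ such that {\rm(U)} holds at $\Lambda_1$ and {\rm(S)} holds at $\Lambda_2$. Moreover, {\rm(S)} holds for all sufficiently negative $\Lambda$.
\end{lemma}

\begin{proof}
Put $m:=20$ and $\vartheta:=1/(4m)$. For small $k>0$ let $\nu:=-2k^3(\vartheta^2+\vartheta^3/4)$ and consider
\begin{align*}
a_1'&=a_1^2-\tfrac34+\Lambda-a_2,\\
a_2'&=a_2^2-\tfrac34+\Lambda-a_1-k(a_3+m)+\nu,\\
a_3'&=a_3^2-m^2+\Lambda-k(a_2+\tfrac12).
\end{align*}
We take $\Lambda=-k^2(\vartheta+\Theta)$ with $\Theta\in\{3\vartheta^2,\vartheta^2/4\}$. Writing $a_1=-\frac12+p-w$, $a_2=-\frac12+p+w$, and $a_3=-m-b$, we find
\begin{equation}\label{pwb}
\begin{split}
p'&=-2p+p^2+w^2+\Lambda+\tfrac12(kb+\nu),\\
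w'&=2pw+\tfrac12(kb+\nu),\\
b'&=-2mb-b^2-\Lambda+k(p+w).
\end{split}
\end{equation}

\noindent\textbf{Step 1: The initial layer.} For $k=0$ the entrance solution is
\[
p^0=1-\coth s,\qquad w^0=0,\qquad b^0=m(\coth(ms)-1)\le e^{-ms}/s.
\]
The derivative $w^1:=\partial_kw|_{k=0}$ is bounded near $s=0$ and solves $(w^1)'=2p^0w^1+b^0/2$. Hence it converges as $s\to\infty$ to
\[
W_0=\frac12\int_0^\infty(1-e^{-2s})^2b^0(s)\,\rd s,\qquad0<W_0\le\frac2{m^2}<\frac\vartheta2.
\]
Set $W:=w/k$. For $s\ge1$ and as long as $|W|\le3$, the equations for $p$ and $b$ give $|p|+|b|\le C(e^{-s}+k^2)$. Thus $|W'|\le C(e^{-s}+k^2)$. At the time $s_k:=8\log(1/k)$, we therefore have $W(s_k)\to W_0$ as $k\to0$.

\noindent\textbf{Step 2: The slow motion.} For $s\ge s_k/2$, and as long as $|W|\le3$, we have $p,b=O(k^2)$ and $w'=O(k^3)$. The differences $p-(w^2+\Lambda)/2$ and $b-(kw-\Lambda)/(2m)$ then solve linear equations with decay rates $2$ and $2m$ and with sources $O(k^3)$. For $s\ge s_k$, it follows that
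\begin{equation}\label{slave}
p=\frac{w^2+\Lambda}2+O(k^3),\qquad b=\frac{kw-\Lambda}{2m}+O(k^3),
\end{equation}
and consequently
\begin{equation}\label{slow}
W'=k^2\Big[W^3-\Theta W+\vartheta\Big(\Theta-\frac{\vartheta^2}4\Big)+O(k)\Big].
\end{equation}

\noindent\textbf{Step 3: The higher value of $\Lambda$.} For $\Theta=\vartheta^2/4$, the polynomial in \eqref{slow} is $W(W^2-\vartheta^2/4)$. Since $W_0<\vartheta/2$, the function $W$ remains in a compact subset of $(-\vartheta/2,\vartheta/2)$. As the system is a gradient system, the solution accumulates at an equilibrium, at which $W=O(k)$. By \eqref{slave}, the Jacobian of \eqref{pwb} there has two eigenvalues close to $-2$ and $-2m$, and a third one equal to
\[
2p+2w^2+\vartheta k^2+O(k^3)=-\Theta k^2+O(k^3)<0.
\]
This proves (S).

\noindent\textbf{Step 4: The lower value of $\Lambda$.} For $\Theta=3\vartheta^2$, the polynomial in \eqref{slow} is at least $3\vartheta^3/4$ on $[0,\infty)$. So $W$ reaches the value $2$. By \eqref{slave}, the solution then lies in $\{w\ge2k,\ p\ge k^2,\ b\ge0\}$. By \eqref{pwb} this set is forward invariant, and $w'\ge k^2w$ in it. This proves (U).

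Finally, fix $k$. The system is covariant under the scaling
\begin{equation}\label{scal}
(a,\,s,\,K,\,\Lambda-\mu_i)\longmapsto(\varsigma a,\ s/\varsigma,\ \varsigma K,\ \varsigma^2(\Lambda-\mu_i)),\qquad\varsigma>0.
\end{equation}
With $\varsigma=|\Lambda|^{-1/2}$ and $\Lambda\to-\infty$, the rescaled system tends to $a_i'=a_i^2-1$. Its entrance solution $a_i=-\coth s$ satisfies (S), and the last claim follows from Lemma~\ref{robust}.
\end{proof}

\begin{proposition}\label{alt}
For $n=3N$ there are a chain matrix $K$, $\mu\in\R^n$, and $\Lambda_1<\dots<\Lambda_{2N}$ such that {\rm(U)} holds at $\Lambda_l$ for odd $l$ and {\rm(S)} holds at $\Lambda_l$ for even $l$.
\end{proposition}

\begin{proof}
Suppose that such a system is known for $N$. Adjoin an uncoupled copy of the system of Lemma~\ref{three}, scaled by \eqref{scal} and shifted so that its parameter $\tilde\Lambda$ is given by $\Lambda=\Lambda_{2N}+\varsigma+\varsigma^2\tilde\Lambda$. For small $\varsigma$, the copy satisfies (S) at $\Lambda_1,\dots,\Lambda_{2N}$, since there $\tilde\Lambda\le-1/\varsigma$. The two values from Lemma~\ref{three} correspond to values $\Lambda_{2N+1}<\Lambda_{2N+2}$ slightly larger than $\Lambda_{2N}$, at which the old system still satisfies (S). Thus the joint system has the required pattern. By openness, the pattern survives a small positive coupling between the two blocks.
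\end{proof}

\section{Construction of the Plate}\label{S5}

We fix $n$, $K$, and $\mu$ as in Proposition~\ref{alt}. All domains below lie in a fixed ball $\mathcal B$, and functions on them are extended by zero. We regard $G:=A^{-1}$ and $e^{-tA}$ as operators on $L_2(\mathcal B)$. The notation $G_j\to G$ means convergence in the norm of $\mathcal L(L_2(\mathcal B),H^{5/4}(\R^2))$.

For fixed $\beta>0$, this convergence holds if the domain is deformed continuously by $C^2$-diffeomorphisms or exhausted from inside. Indeed, $G_jh\to Gh$ in $H^2$ for each $h\in H^{-2}$, and $L_2(\mathcal B)$ embeds compactly in $H^{-2}$.

If $G_j\to G$, then for $t>0$
\begin{equation}\label{sg}
\|e^{-tA_j}\|_{L_2\to L_\infty}\le Ct^{-3/4},\qquad\|e^{-tA_j}-e^{-tA}\|_{L_2\to L_\infty}\to0.
\end{equation}
The first statement follows from
\[
\|w\|_{L_\infty}^2\le C\|w\|_{H^1}\|w\|_{H^{5/4}}\le C\|A_j^{1/2}w\|\,\|A_jw\|.
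\]
For the second, write $e^{-tA_j}=G_j\Psi(G_j)$ with the continuous function $\Psi(r)=r^{-1}e^{-t/r}$ on $[0,\infty)$. By Duhamel's formula, \eqref{sg} remains true on bounded time intervals if uniformly convergent potentials are added to the operators.

\subsection{The Limiting Membrane}

Let $\omega\subset\{|x_1|<1\}$ be a smooth bounded convex domain, symmetric in $x_1$, whose boundary contains the segments $\{\pm1\}\times[-1,1]$. We use the following facts from \cite{GG07,GG08}, see also \cite{EGG10}. There are $\lambda^*>0$ and a classical solution $v^*$ to
\[
-\Delta v^*=\lambda^*f(v^*)\ \text{ in }\omega,\qquad v^*=0\ \text{ on }\partial\omega,
\]
with $\max v^*=:1-2\rho_0<1$. The first Dirichlet eigenvalue of $\mathcal L_*:=-\Delta-\lambda^*f'(v^*)$ is zero. The solution $v^0(t)$ to $\partial_tv-\Delta v=\lambda^*f(v)$ with zero initial and boundary values increases uniformly to $v^*$ as $t\to\infty$.

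Let $\varphi>0$ span the kernel of $\mathcal L_*$, with $\|\varphi\|=1$, and put
\[
c_1:=\int_\omega f(v^*)\varphi>0,\qquad c_2:=\frac{\lambda^*}2\int_\omega f''(v^*)\varphi^3>0.
\]
Testing the equation for $v^*$ with $\varphi$ shows that
\begin{equation}\label{tangent}
\int_\omega\big[f(v^*)+f'(v^*)(v-v^*)\big]\varphi=\int_\omega f'(v^*)v\varphi\qquad\text{for all }v\in L_2(\omega).
\end{equation}

Let $D_*$ be the disjoint union of the chambers $\omega_i:=\omega+(2i,0)$, $1\le i\le n$, and let $G_*$ be the inverse Dirichlet Laplacian on $D_*$. We keep the symbols $v^*$, $v^0$, $\mathcal L_*$ for the corresponding objects on $D_*$. The translates $\varphi_i$ of $\varphi$ span $\ker\mathcal L_*$, and $P$ denotes the orthogonal projection onto this kernel.

\begin{lemma}\label{entry}
The function $q^0:=v^0-v^*$ satisfies $\|(1-P)q^0(t)\|=o(\|Pq^0(t)\|)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
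It suffices to consider one chamber. We have $q^0<0$ and $|\partial_tq^0+\mathcal L_*q^0|\le C|q^0|^2$. Thus $X:=-\langle q^0,\varphi\rangle>0$ satisfies $|X'|\le o(1)X$. With the spectral gap $\gamma>0$ of $\mathcal L_*$, the function $Y:=\|(1-P)q^0\|$ satisfies $Y'\le-\gamma Y+o(1)(X+Y)$. Hence $Y/X\to0$.
\end{proof}

\subsection{A Reference State}

For $(G,\lambda)$ close to $(G_*,\lambda^*)$ we solve a bordered system of the kind used to compute turning points \cite{MS80}. The unknowns are $\bar v,\phi_1,\dots,\phi_n\in L_\infty(\mathcal B)$, $r\in\R^n$, and $M\in\R^{n\times n}$, and the equations are
\begin{equation}\label{border}
\begin{gathered}
\bar v=G\Big(\lambda f(\bar v)-\sum_ir_i\varphi_i\Big),\qquad\phi_l=G\Big(\lambda f'(\bar v)\phi_l+\sum_iM_{il}\varphi_i\Big),\\
\langle\phi_l,\varphi_i\rangle=\delta_{il},\qquad M_{ll}=0.
\end{gathered}
\end{equation}
At $(G_*,\lambda^*)$, a solution is $\bar v=v^*$, $\phi_l=\varphi_l$, $r=0$, $M=0$. The linearization there is Fredholm of index zero.

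It is also injective. Indeed, a kernel element satisfies $\mathcal L_*\dot v=-\sum\dot r_i\varphi_i$, whence $\dot r=0$ and $\dot v=\sum\alpha_i\varphi_i$. Next,
\[
\mathcal L_*\dot\phi_l=\lambda^*f''(v^*)\dot v\varphi_l+\sum_i\dot M_{il}\varphi_i.
\]
Testing with $\varphi_l$ gives $2c_2\alpha_l=0$. Then $\dot M=0$ and $\dot\phi_l=0$.

Thus \eqref{border} has a locally unique solution, which is a smooth function of $(G,\lambda)\in\mathcal L(L_2,L_\infty)\times\R$. The matrix $M$ is symmetric, and $\partial_\lambda r_i=c_1>0$ at $(G_*,\lambda^*)$. The aim of this section is to prescribe $r$ and $M$.

\begin{proposition}\label{plate}
There are smooth, simply connected domains $D_j$ and positive numbers $\beta_j\to0$, $\kappa_j\to0$, and $\bar\lambda_j\to\lambda^*$ such that $G_j\to G_*$, each compact subset of $D_*$ lies in $D_j$ for large $j$, and the solution to \eqref{border} at $(G_j,\bar\lambda_j)$ satisfies
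\begin{equation}\label{tuned}
\kappa_j^{-1}M\to K,\qquad c_2\kappa_j^{-2}r\to-\mu.
\end{equation}
\end{proposition}

\subsection{One Chamber with Small Bending}

For small $\theta\ge0$ let $\omega^\theta:=\omega+\{0\}\times[0,\theta]$, a smooth elongation of $\omega$. Let $G_{\beta,\theta}$ be the corresponding operator. The map $\theta\mapsto G_{0,\theta}$ is continuous into $\mathcal L(L_2,H^1)$ and bounded in $\mathcal L(L_2,H^{11/8})$, so it is continuous in our sense.

Moreover, $G_{\beta,\theta}\to G_{0,\theta}$ as $\beta\to0$, uniformly in $\theta$. To see this, let $\|h\|=1$ and $w_\beta:=G_{\beta,\theta}h$. For $\beta>0$, the function $w_\beta$ minimizes $\|\nabla(w-w_0)\|^2+\beta\|\Delta w\|^2$ on $H_0^2(\omega^\theta)$. Cutting off $w_0\in H^2\cap H_0^1$ in a boundary layer of width $\sqrt\beta$ shows that the minimum is at most $C\beta^{1/2}$. So $w_\beta-w_0$ is $O(\beta^{1/4})$ in $H^1$ and $O(\beta^{-1/4})$ in $H^2(\omega^\theta)$. By interpolation, it is $O(\beta^{1/8})$ in $H^{5/4}$.

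We may therefore solve \eqref{border} with $n=1$ for $G_{\beta,\theta}$. Denote the resulting $r$ and $\phi_1$ by $r_\beta(\theta,\lambda)$ and $\phi$. By uniqueness, $\phi$ is even in $x_1$.

\begin{lemma}\label{chamber}
For each $j\ge1$ there are $\beta\in(0,1/j)$, $\bar\lambda$ with $|\bar\lambda-\lambda^*|<1/j$, $0\le\theta_-<\theta_+\le1/j$, and $p\in(-1,1)$ such that
\[
r_\beta(\theta_-,\bar\lambda)\,r_\beta(\theta_+,\bar\lambda)<0,\qquad\Delta\phi(\pm1,p)>0\ \text{ for }\lambda=\bar\lambda\text{ and all }\theta\in[\theta_-,\theta_+].
\]
\end{lemma}

\begin{proof}
Let $d:=1-x_1$. Let $h_0\ge0$ be a product of cut-off functions in $d$ and $x_2$, supported near the point $(1,0)$, independent of $d$ for small $d$, and positive at that point. Put $h:=h_0(1-e^{-d/\sqrt\beta})$. Since $\beta\partial_d^4-\partial_d^2$ annihilates the exponential, $(\beta\Delta^2-\Delta)h\to-\Delta h_0$ in $L_2$ as $\beta\to0$. As $(\beta,\theta,\lambda)\to(0,0,\lambda^*)$, Green's formula gives
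\[
\sqrt\beta\int_{\{x_1=1\}}h_0\Delta\phi=\langle h,\lambda f'(\bar v)\phi\rangle-\langle\phi,(\beta\Delta^2-\Delta)h\rangle\longrightarrow-\int_{\partial\omega}h_0\partial_\nu\varphi,
\]
and the limit is positive by Hopf's lemma. So, for all $(\beta,\theta,\lambda)$ near $(0,0,\lambda^*)$ with $\beta>0$, the function $\Delta\phi$ is positive somewhere on the flat side. For fixed $\beta$, it depends continuously on $(\theta,\lambda)$ there, by elliptic regularity.

Since $\partial_\lambda r_\beta>0$, the equation $r_\beta(\theta,\lambda)=0$ defines a function $\lambda_\beta(\theta)$, continuous in $(\beta,\theta)$, with $\lambda_0(0)=\lambda^*$. For $\beta=0$ and small $\theta>0$, the corresponding $\bar v$ solves $-\Delta\bar v=\lambda_0(\theta)f(\bar v)$ in $\omega^\theta$ and is positive on a part of $\partial\omega$. Testing with $\varphi$ on $\omega$, and using \eqref{tangent} and the convexity of $f$, we get
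\[
\lambda_0(\theta)\int_\omega f(\bar v)\varphi<\lambda^*\int_\omega f'(v^*)\bar v\varphi\le\lambda^*\int_\omega f(\bar v)\varphi.
\]
Hence $\lambda_0(\theta)<\lambda^*$. Fix first a small $\theta'>0$ and then a small $\beta>0$ with $\lambda_\beta(\theta')\ne\lambda_\beta(0)$. By compactness, we can divide $[0,\theta']$ into finitely many short intervals with the following property. On each of them, a single point $p$ satisfies $\Delta\phi(\pm1,p)>0$ for all $\theta$ in the interval and all $\lambda$ in its image under $\lambda_\beta$. On one of these intervals, say $[\theta_-,\theta_+]$, the function $\lambda_\beta$ has different values at the end points. We take $\bar\lambda$ strictly between these values.
\end{proof}

\subsection{Opening the Hinges}

Fix $j$ and the data of Lemma~\ref{chamber}. For $\theta\in[\theta_-,\theta_+]^n$, let $D^0$ be the union of the chambers $\omega^{\theta_i}+(2i,0)$. Consecutive chambers share a vertical segment containing $p_i:=(2i+1,p)$. For $l\in(0,\infty)^{n-1}$ and small $\delta>0$, let $\Sigma_i$ be the open vertical segment of length $l_i\delta$ centered at $p_i$. Then
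\[
D^\delta:=D^0\cup\Sigma_1\cup\dots\cup\Sigma_{n-1}
\]
is a simply connected domain. Let $G^\delta$ be the corresponding operator.

At $(G^0,\bar\lambda)$ the system \eqref{border} splits into the problems for the single chambers. Thus $M=0$, $r_i=r_\beta(\theta_i,\bar\lambda)$, and $\phi_i=\phi_i^0$ is supported in the $i$-th chamber.

\begin{lemma}\label{hinge}
As $\delta\to0$, uniformly for $\theta$ and $l$ in compact sets, we have $G^\delta\to G^0$, and the matrix $M$ at $(G^\delta,\bar\lambda)$ satisfies
\[
M_{i,i+1}=\beta^2\varrho_i^2\,\Delta\phi_i^0(p_i)\,\Delta\phi_{i+1}^0(p_i)+o(\delta^2),\qquad M_{ik}=o(\delta^2)\ \text{ for }|i-k|>1.
\]
Here $c^{-1}l_i\delta\le\varrho_i\le cl_i\delta$, with $c$ independent of $\theta$, $l$, and $\delta$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: The perturbation of $G$.} Any $w\in H_0^2(D^\delta)$ vanishes together with its gradient on the wall on both sides of $\Sigma_i$. The scaled trace and Poincar\'e inequalities give
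\[
\|\partial_{x_1}w\|_{L_2(\Sigma_i)}\le c|\Sigma_i|^{1/2}\|w\|_A,\qquad\|w\|_{L_2(\Sigma_i)}\le c|\Sigma_i|^{3/2}\|w\|_A.
\]
Let $w_i\in H_0^2(D^\delta)$ represent the functional $w\mapsto\int_{\Sigma_i}\partial_{x_1}w$ with respect to $\langle\cdot,\cdot\rangle_A$, and put $\varrho_i:=\|w_i\|_A$. The upper bound on $\varrho_i$ follows from the first inequality. The lower bound follows by testing with a fixed function dilated to the scale $|\Sigma_i|$.

Put $H:=G^\delta-G^0$. For $h\in L_2$, the function $U:=G^0h$ belongs to $H^4$ in each chamber. Denote by $[\,\cdot\,]$ the value on the right of a wall minus the value on its left. Green's formula gives
\[
\langle Hh,w\rangle_A=\beta\sum_i\int_{\Sigma_i}\big([\Delta U]\,\partial_{x_1}w-[\partial_{x_1}\Delta U]\,w\big),\qquad w\in H_0^2(D^\delta).
\]
Since $[\Delta U]\in C^{1/2}$ and $[\partial_{x_1}\Delta U]\in L_2$ on the wall, we obtain
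\begin{equation}\label{Hh}
\Big\|Hh-\beta\sum_i[\Delta U](p_i)\,w_i\Big\|_A\le C\delta^{3/2}\|h\|.
\end{equation}
Both $Hh$ and $w_i$ are $A$-orthogonal to $H_0^2(D^0)$. Hence
\[
\langle Hh,h'\rangle=\langle Hh,Hh'\rangle_A,\qquad\langle w_i,h'\rangle=\langle w_i,Hh'\rangle_A.
\]
It follows that $Hh$, for $\|h\|\le1$, and $w_i$ are $O(\delta)$ in $H^2$ and $O(\delta^2)$ in $L_2$. By interpolation,
\begin{equation}\label{Hsmall}
\|H\|_{L_2\to H^{5/4}}=O(\delta^{11/8}),\qquad\|w_i\|_{H^1}=O(\delta^{3/2}).
\end{equation}

For $i\ne k$, choose a fixed smooth function $\chi$ equal to one near $p_i$ and to zero near $p_k$. Then $\langle\chi w_i,w_k\rangle_A=0$ and $\langle w_i,(1-\chi)w_k\rangle_A=0$. Commuting $\chi$ with the derivatives and using \eqref{Hsmall}, we find $\langle w_i,w_k\rangle_A=O(\delta^{5/2})$. Together with \eqref{Hh}, this yields
\begin{equation}\label{rank}
\langle Hh,h'\rangle=\beta^2\sum_i\varrho_i^2\,[\Delta G^0h](p_i)\,[\Delta G^0h'](p_i)+O(\delta^{5/2})\|h\|\,\|h'\|.
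\end{equation}

\noindent\textbf{Step 2: The perturbation of $M$.} At $(G^0,\bar\lambda)$ put $h_i:=\bar\lambda f'(\bar v)\phi_i^0$, so that $G^0h_i=\phi_i^0$. Differentiating \eqref{border} with respect to $G$ in the direction $H$ gives
\[
\dot\phi_k=Hh_k+G^0\Big(\bar\lambda f'(\bar v)\dot\phi_k+\bar\lambda f''(\bar v)\dot v\phi_k^0+\sum_i\dot M_{ik}\varphi_i\Big).
\]
We test with $h_i$ for $i\ne k$. Since $\phi_i^0\phi_k^0=0$, we get $\dot M_{ik}=-\langle Hh_k,h_i\rangle$. The remainder in Taylor's formula is $O(\delta^{11/4})$ by \eqref{Hsmall}. Finally,
\[
[\Delta\phi_i^0](p_i)=-\Delta\phi_i^0(p_i),\qquad[\Delta\phi_{i+1}^0](p_i)=\Delta\phi_{i+1}^0(p_i),
\]
and $[\Delta\phi_k^0](p_i)=0$ for all other $k$. The claim follows from \eqref{rank}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{plate}]
With $j$ still fixed, consider the $2n-1$ continuous functions
\[
r_i+\delta^4\mu_i/c_2\quad(1\le i\le n),\qquad\delta^{-2}M_{i,i+1}-K_{i,i+1}\quad(1\le i<n)
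\]
of $(\theta,l)\in[\theta_-,\theta_+]^n\times[l_-,l_+]^{n-1}$. Choose first $l_-$ small and $l_+$ large, and then $\delta$ small. By Lemmas~\ref{chamber} and~\ref{hinge}, the $i$-th function of the first group has opposite signs on the faces $\theta_i=\theta_\pm$. Since $K_{i,i+1}>0$, the $i$-th function of the second group has opposite signs on the faces $l_i=l_\pm$. By the Poincar\'e--Miranda theorem, all these functions have a common zero.

We set $\kappa_j:=\delta^2$, taking $\delta<1/j$ so small that $G^\delta$ is within $1/j$ of $G^0$ and $|M_{ik}|\le\kappa_j/j$ for $|i-k|>1$. Then \eqref{tuned} holds for the slit domains, and their operators converge to $G_*$.

Finally, exhaust $D^\delta$ by smooth simply connected domains, for instance by the images of concentric discs under a Riemann map. As $r$ and $M$ depend continuously on $G$, a sufficiently large member $D_j$ of this exhaustion has all the required properties.
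\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S6}

We consider \eqref{P} on $D_j$ with $\beta=\beta_j$ and
\begin{equation}\label{lam}
\lambda=\bar\lambda_j+\frac{\kappa_j^2\Lambda^j}{c_1c_2},\qquad\Lambda^j\to\Lambda.
\end{equation}
By Lemma~\ref{close}, there is $\epsilon_j>0$ with $\epsilon_j^2\le\sqrt{\beta_j}$ such that, for $\ve+\sigma^{-1}\le\epsilon_j$ and $\lambda\le2\lambda^*$,
\begin{equation}\label{forced}
\partial_tv+Av=\lambda f(v)+e,\qquad\|e\|_{L_\infty}\le\kappa_j^3,
\end{equation}
as long as $|v|\le1-\rho_0$. By Lemma~\ref{wp}, the solution exists as long as this bound holds. We assume $\ve+\sigma^{-1}\le\epsilon_j$ until the last subsection, and we mostly omit the index $j$.

\subsection{Reduction of the Dynamics}

With the solution to \eqref{border} at $(G_j,\bar\lambda)$, we put
\[
q:=v-\bar v,\qquad\mathcal L:=A-\bar\lambda f'(\bar v),\qquad\xi_i:=\langle q,\phi_i\rangle,\qquad a^j(s):=\frac{c_2}\kappa\,\xi\Big(\frac s\kappa\Big).
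\]
Note that $\bar v\to v^*$ and $\phi_i\to\varphi_i$ uniformly. We have
\begin{equation}\label{qeq}
\partial_tq+\mathcal Lq=\sum_ir_i\varphi_i+(\lambda-\bar\lambda)f(v)+\bar\lambda\big[f(v)-f(\bar v)-f'(\bar v)q\big]+e.
\end{equation}
By \eqref{sg}, Duhamel's formula, and the singular Gronwall lemma,
\begin{equation}\label{finite}
v\to v^0\quad\text{uniformly on }[0,T]\times\mathcal B\text{ for each }T>0.
\end{equation}

\begin{lemma}\label{reduce}
There is $C>0$ such that, for each $\eta\in(0,1/8)$, there are $\rho,T>0$ with the following properties. All $\xi_i(T)$ converge as $j\to\infty$ to the same number in $(-\rho,0)$. For large $j$ and $t\ge T$, as long as $|\xi|\le\rho$, we have $|v|\le1-\rho_0$ and
\begin{equation}\label{cone}
\|q\|_{L_\infty}\le C(|\xi|+\kappa),\qquad\Big\|q-\sum_i\xi_i\varphi_i\Big\|\le C\eta(|\xi|+\kappa),
\end{equation}
and $a^j$ is a $C\eta$-solution to \eqref{ode}.
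\end{lemma}

\begin{proof}
Let $\|w\|_*:=\|w\|+\|w\|_{L_\infty}$. By the spectral gap of $\mathcal L_*$, there is $t_0\ge1$ with
\[
\|(e^{-t_0\mathcal L_*}-P)w\|_*\le\eta\|w\|,\qquad w\in L_2.
\]
Suppose that $\|q\|_{L_\infty}\le\rho'$ on $[t-t_0,t]$, where $\rho'<\min\{\eta,\rho_0/2\}$. The right-hand side of \eqref{qeq} then has $L_2$-norm at most $C(\rho'\|q\|+\kappa^2)$. If $\rho'$ is small and $j$ is large, then \eqref{sg} for $\mathcal L$, Duhamel's formula, and Gronwall's lemma give
\[
\|q(t)-Pq(t-t_0)\|_*\le2\eta\big(\|q(t-t_0)\|+\kappa\big).
\]
Put $Z:=\|Pq\|+\kappa$, and assume that $\|(1-P)q\|\le Z$ at time $t-t_0$. The right-hand side above is then at most $4\eta Z(t-t_0)$. Consequently $Z(t)\ge Z(t-t_0)/2$, and
\[
\|(1-P)q(t)\|\le8\eta Z(t),\qquad\|q(t)\|_{L_\infty}\le CZ(t).
\]
In particular, the assumption is reproduced at time $t$. Since $\xi_i=\langle q,\varphi_i\rangle+o(1)\|q\|$, we also get $Z\le C(|\xi|+\kappa)$ and \eqref{cone} at time $t$.

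Choose $\rho$ with $C\rho<\rho'/2$. By Lemma~\ref{entry}, there is $T>t_0$ such that $|\langle q^0(T),\varphi_i\rangle|<\rho$ and
\[
\|q^0\|_{L_\infty}<\rho',\qquad\|(1-P)q^0\|<\|Pq^0\|\qquad\text{on }[T-t_0,T].
\]
By \eqref{finite}, the same inequalities hold for $q$ when $j$ is large, and $\xi_i(T)\to\langle q^0(T),\varphi_i\rangle<0$. A continuity argument now proves \eqref{cone} for $t\ge T$, as long as $|\xi|\le\rho$.

Finally we test \eqref{qeq} with $\phi_i$. We use $\mathcal L\phi_i=\sum_kM_{ki}\varphi_k$ and $\langle\varphi_k,\phi_i\rangle=\delta_{ki}$, together with \eqref{tuned}, \eqref{lam}, \eqref{forced}, and \eqref{cone}. The result is
\[
\frac{\rd\xi_i}{\rd t}=c_2\xi_i^2+\frac{\kappa^2}{c_2}(\Lambda-\mu_i)-\kappa(K\xi)_i+O\big(\eta(|\xi|^2+\kappa^2)\big),
\]
which is the last assertion.
\end{proof}

\subsection{A Criterion for Touchdown}

\begin{lemma}\label{crit}
Let $\sigma=\infty$ and $\rho>0$. If $j$ is large and $\langle v(t_1)-v^*,\varphi_i\rangle\ge\rho$ for some $i$ and some $t_1<T_m$, then $u$ touches down in finite time.
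\end{lemma}

\begin{proof}
By Lemma~\ref{global}, it suffices to exclude $T_m=\infty$. In that case the bounds of that lemma hold with a constant independent of $j$.

Let $\eta>0$. Choose $\zeta=\chi^2$ with $\chi\in C_c^\infty(\omega_i)$ and $\|\nabla(\zeta-\varphi_i)\|\le\eta$. Then $\zeta\in H_0^2(D_j)$ for large $j$. Put $h:=\lambda^*f'(v^*)\varphi_i$, so that $G_*h=\varphi_i$. Then
\[
\|\zeta-G_jh\|_A^2=\|\zeta\|_A^2-2\langle\zeta,h\rangle+\langle G_jh,h\rangle\longrightarrow\|\nabla(\zeta-\varphi_i)\|^2.
\]
Hence $\langle v,\zeta\rangle_A\le\langle v,h\rangle+2\eta\|v\|_A$ for large $j$. By \eqref{r1}, the function $Y:=\langle v-v^*,\zeta\rangle$ satisfies
\[
Y'\ge\lambda\int f(v)\zeta-\langle v,h\rangle-2\eta\|v\|_A-\tfrac43\lambda\ve^2\|\nabla\chi\|^2.
\]
Since $v^*\ge0$ and $f''\ge6$ on $[0,1)$,
\[
f(v)\ge f(v^*)+f'(v^*)(v-v^*)+3(v-v^*)_+^2.
\]
In the affine part we replace $\lambda\zeta$ by $\lambda^*\varphi_i$, at the cost of an error $C\eta(1+\|v\|)$. By \eqref{tangent}, that part then cancels $\langle v,h\rangle$. The Cauchy--Schwarz inequality gives, for large $j$,
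\[
Y'\ge cY_+^2-C\eta(1+\|v\|_A),\qquad Y(t_1)\ge\rho-C\eta,
\]
with $c,C>0$ independent of $\eta$ and $j$. The time integral of $\|v\|_A$ over unit intervals is bounded. So, if $\eta$ is small in terms of $\rho$, induction shows that $Y\ge\rho/2$ on $[t_1,\infty)$ and that $Y(t_1+k+1)\ge Y(t_1+k)+c\rho^2/8$ for all integers $k\ge0$. This contradicts the boundedness of $\|v\|$.
\end{proof}

\subsection{The Two Alternatives}

\begin{proposition}\label{two}
Assume \eqref{lam} and let $j$ be large.
\begin{itemize}
\item[\textbf{(a)}] If {\rm(U)} holds at $\Lambda$ and $\sigma=\infty$, then $u$ touches down in finite time.
\item[\textbf{(b)}] If {\rm(S)} holds at $\Lambda$, then $T_m=\infty$ and $|u|\le1-\rho_0$. If also $\sigma=\infty$, there is a stationary solution. If moreover $\ve=0$, then $u$ converges to a linearly stable one.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a small $\eta$ and apply Lemma~\ref{reduce}. As long as $|\xi|\le\rho$, the functions $a^j$ satisfy the assumptions of Lemma~\ref{robust} with $s_j=\kappa_jT$.

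Under (U), Lemma~\ref{robust}~\textbf{(b)} shows that $|\xi|$ reaches the value $\rho$ at some time $t_1$, and that $\xi_i(t_1)=\rho$ for some $i$. Then $\langle v(t_1)-v^*,\varphi_i\rangle\ge\rho/2$ for large $j$, and Lemma~\ref{crit} applies.

Under (S), Lemma~\ref{robust}~\textbf{(a)} shows that $|\xi|$ never reaches $\rho$. So $T_m=\infty$ and $|u|\le1-\rho_0$. The orbit is bounded in $D(A^{7/8})$ and hence relatively compact in $S$. If $\sigma=\infty$, then by \eqref{energy} it accumulates at a stationary solution $-v_\infty$.

Let finally $\ve=0$ and $\sigma=\infty$. Since $\eta$ is arbitrary, \eqref{cone} and Lemma~\ref{robust}~\textbf{(a)} show that
\[
\kappa^{-1}\big(\lambda f'(v_\infty)-\bar\lambda f'(\bar v)\big)\longrightarrow\frac{\lambda^*}{c_2}f''(v^*)\sum_ia_i^\infty\varphi_i\quad\text{in }L_2
\]
as $j\to\infty$. Suppose that, along a subsequence, $A-\lambda f'(v_\infty)$ has an eigenvalue $\gamma_j\le0$ with normalized eigenfunction $w_j$. The numbers $\gamma_j$ are bounded, and $w_j=G_j((\lambda f'(v_\infty)+\gamma_j)w_j)$. So a subsequence of $w_j$ converges uniformly to an eigenfunction of $\mathcal L_*$ with non-positive eigenvalue, that is, to $\sum\alpha_i\varphi_i$ with $\sum\alpha_i^2=1$. Testing the eigenvalue equation with $\sum\alpha_i\phi_i$ yields
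\[
\gamma_j/\kappa_j\longrightarrow\alpha\cdot\big(K-2\operatorname{diag}(a^\infty)\big)\alpha>0,
\]
a contradiction. Hence $v_\infty$ is linearly stable for large $j$, and $v(t)\to v_\infty$ by \cite[Theorem~5.1.1]{He81}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $\sigma=\infty$}

Proposition~\ref{two} holds for every sequence $\Lambda^j\to\Lambda$ and every admissible sequence of parameters $(\ve,\sigma)$. Arguing by contradiction, we find disjoint open intervals around the points $\Lambda_1<\dots<\Lambda_{2N}$ of Proposition~\ref{alt} on which its conclusions hold for all large $j$, uniformly for $\ve+\sigma^{-1}\le\epsilon_j$.

Fix such a $j$ and put $D:=D_j$. By \eqref{lam}, we obtain open intervals $I_1'<J_1'<\dots<I_N'<J_N'$ of values of $\lambda$. We choose compact subintervals $I_k\subset I_k'$ and $J_k\subset J_k'$ of positive length. This proves the theorem for $\sigma=\infty$. It also proves part \textbf{(b)} whenever $\sigma\ge2/\epsilon_j$ and $\ve\le\epsilon_j/2$.

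\subsection{Proof of Theorem~\ref{main} for $\sigma<\infty$}

Only part \textbf{(a)} remains. Choose $\sigma_0\ge\max\{1,2/\epsilon_j\}$ so large that $\tilde\lambda:=\lambda(1+\sigma^{-1})^{-3}$ belongs to $I_k'$ for all $\lambda\in I_k$, all $k$, and all $\sigma\ge\sigma_0$. Fix such a finite $\sigma$.

By Lemma~\ref{close} with $\rho=1/\sigma$, the force is bounded on $[0,T_m)$ for small $\ve$. So $T_m<\infty$ implies touchdown by Lemma~\ref{wp}. Moreover, $\tilde v:=-u/(1+\sigma^{-1})$ satisfies
\[
\partial_t\tilde v+A\tilde v=\tilde\lambda f(\tilde v)+O(\ve^2),\qquad\tilde v<\frac\sigma{1+\sigma}\qquad\text{on }[0,T_m)\times D.
\]
Suppose that $T_m=\infty$ along a sequence with $\ve\to0$ and $\lambda$ converging in $I_k$. By Duhamel's formula and Gronwall's lemma, $\tilde v$ converges locally uniformly in time to a global solution to $\partial_tv+Av=\tilde\lambda f(v)$ with $v(0)=0$ and $\tilde\lambda\in I_k'$. This contradicts the result already proved for $\ve=0$ and $\sigma=\infty$. The proof is complete.\qed

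\end{document}
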